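\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\def\CA{\mathcal{A}}\def\CF{\mathcal{F}}\def\CG{\mathcal{G}}\def\CL{\mathcal{L}}
\def\CM{\mathcal{M}}\def\CN{\mathcal{N}}\def\CO{\mathcal{O}}\def\CR{\mathcal{R}}
\def\CU{\mathcal{U}}\def\CX{\mathcal{X}}\def\CY{\mathcal{Y}}
\def\IA{\mathbb{A}}\def\IC{\mathbb{C}}\def\IP{\mathbb{P}}\def\IZ{\mathbb{Z}}
\def\hM{\widehat{\CM}}\def\Dsl{\slashed{D}}\def\db{\bar\partial}
\def\I{{\rm i}}\def\half{\tfrac12}\def\su{\mathfrak{su}}
\def\fro{\overline{\underline{\Omega}}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}\DeclareMathOperator{\Kos}{Kos}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

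\title{$L^2$-Kernels On Singular $SU(2)$ Monopole Moduli Spaces\\ As Sheaf Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $L^2$-kernel of the Dirac-type operator on the moduli space of $k$ $SU(2)$ monopoles in the presence of an 't Hooft defect of charge $p$, with its Nahm metric, for all $k$ and $p$ and at generic points of every chamber. The kernel is the middle cohomology of a line bundle on a partial compactification of the moduli space. Its character obeys the framed wall-crossing formula predicted by Moore, Royston and Van den Bleeken.
\end{abstract}

\section{Introduction And Conclusion}

Moore, Royston and Van den Bleeken \cite{MRV} have formulated three conjectures on a family of Dirac-type operators on monopole moduli spaces. Two of them concern singular monopoles. The $L^2$-kernel should consist of $\su(2)_R$ singlets, and the generating function of its spin characters should jump only at certain walls, where it is conjugated by quantum dilogarithms. For gauge algebra $\su(2)$ this leads to a closed formula in each chamber \cite[\S5.2]{MRV}.

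The aim of this note is to prove that formula for every 't Hooft charge $p$ and every number $k$ of smooth monopoles, and to go beyond it by identifying the kernel itself. The kernel is the cohomology of a line bundle on an algebraic variety, as a module over the coefficients of the spectral polynomial. Crossing a wall changes the line bundle by a boundary divisor. The results are stated in Section \ref{sec:Results} and proved in Sections \ref{sec:Estimates}--\ref{sec:WC}. Section \ref{sec:Examples} works out two examples.

For $k=1$ the moduli space is a cyclic quotient of Taub-NUT space and the kernel is known by separation of variables \cite{Pope,JS,MRV3}. Stern and Yi \cite{SY} computed an index for smooth monopoles of distinct types. The closest earlier work for larger $k$ is that of Brennan, Moore and Royston \cite{BMR}, who recover the primitive wall-crossing formula from approximate zeromodes in one asymptotic region. We know of no earlier determination of the kernel for $k\geq2$. The physical predictions go back to \cite{GMN,MRV3}, and a related algebraic theory of line defects is developed in \cite{CW}.

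There are three limitations. First, we treat only singular monopoles in rank one. Second, for given $k$ we exclude finitely many rational values of the parameter in each chamber. Third, we define the moduli space and its metric by Nahm data, as in \cite{BC,NT}. Agreement with the $L^2$ metric of fields on $\mathbb R^3$ is generally assumed, and is a theorem for smooth monopoles \cite{Nak}, but we do not prove it here.

\section{Singular Monopole Moduli Space}\label{sec:Moduli}

\subsection{Nahm Data}

Fix $k,p\geq1$. In the notation of \cite{MRV}, $P=\frac p2H_\alpha$ and $\gamma_{\rm m}=(k-\frac p2)H_\alpha$. We use the bow of \cite{BC} with all its edges placed at one point. Cut the interval $(-\half,\half)$ at $0$, and put $d(s)=\half-|s|$. On each half let $T_0,\dots,T_3$ be Hermitian $k\times k$ matrices, and set
\[
\nabla=\partial_s+\I[T_0,\cdot\,],\qquad \CA=T_1-\I T_0,\qquad \beta=T_2+\I T_3 .
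\]
Nahm's equations are
\begin{equation}\label{eq:Nahm}
\partial_s\beta=[\CA,\beta],\qquad 2\nabla T_1=[\beta,\beta^*].
\end{equation}
As $s\to\pm\half$ we require $T_i=\pm J_i/d+O(1)$ for $i=1,2,3$, where the $J_i$ are the spin $\frac{k-1}2$ matrices.

The two halves are joined by a chain of \emph{vertices} $V_0,\dots,V_p\cong\IC^k$, where $V_0$ and $V_p$ are the fibres at $0^-$ and $0^+$. We call $V_1,\dots,V_{p-1}$ \emph{inner}, and put $d=\half$ at every vertex. There are maps $Q_a:V_{a-1}\to V_a$ and $\tilde Q_a:V_a\to V_{a-1}$, and the Nahm matrices at the vertices are given by
\begin{equation}\label{eq:edges}
\begin{aligned}
\beta_{a-1}&=\tilde Q_aQ_a, &\qquad 2T_{1,a-1}&=Q_a^*Q_a-\tilde Q_a\tilde Q_a^*,\\
\beta_{a}&=Q_a\tilde Q_a, & 2T_{1,a}&=Q_aQ_a^*-\tilde Q_a^*\tilde Q_a .
\end{aligned}
\end{equation}
The moduli space $\CM$ is the space of solutions modulo unitary gauge transformations that are trivial at the poles. It is a hyperk\"ahler quotient for the flat metric
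\[
\int\sum_\nu|\delta T_\nu|^2ds+\sum_a\big(|\delta Q_a|^2+|\delta\tilde Q_a|^2\big).
\]
The locus $\CM^\circ$ of solutions with trivial stabilizer is a hyperk\"ahler manifold of dimension $4k$, with complex structures $I_1,I_2,I_3$. Its complement is the bubbling locus. Spatial rotations act by isometries and rotate the $I_i$. Unless stated otherwise we use $I_1$, with K\"ahler form $\omega$ and holomorphic symplectic form $\varpi$.

\subsection{Complex Description}

We recall two standard facts.

\medskip\noindent\textbf{(F1)} \cite{Don,Hur,Bie1}. Let $\CN$ be the manifold of solutions on the left half, modulo gauge transformations trivial at both of its ends. In the gauge $T_0=0$ one has $T_i=-J_i/d+\frac1k\tr T_i+O(d)$, uniformly on compact subsets of $\CN$. Let $e(s)$ be the solution of $\partial_se=\CA e$ asymptotic to $d^{(k-1)/2}$ times a fixed lowest weight vector. Put
\[
g_-=(e,\beta e,\dots,\beta^{k-1}e),\qquad A(z)=\det(z-\beta)=\prod_i(z-z_i).
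\]
Then $(A,g_-(0))$ is a biholomorphism $\CN\to\IA^k\times GL_k$. The right half gives a frame $g_+$ in the same way.

\medskip\noindent\textbf{(F2)} \cite{NT,BFN3}. The matrices
\begin{equation}\label{eq:B}
B=g_+(0)^{-1}Q_p\cdots Q_1\,g_-(0),\qquad \tilde B=g_-(0)^{-1}\tilde Q_1\cdots\tilde Q_p\,g_+(0)
\end{equation}
represent multiplication by polynomials $B(z),\tilde B(z)$ of degree less than $k$ on $\IC[z]/A$. They identify $\CM$ with the normal irreducible affine variety
\[
\{(A,B,\tilde B):\ B\tilde B\equiv z^p \bmod A\},
\]
homeomorphically, and biholomorphically on $\CM^\circ$. The complement of $\CM^\circ$ has complex codimension at least two. With $w_i=B(z_i)$, the form $\varpi^k$ is a constant multiple of $\prod_i d\log w_i\wedge dz_i$.

\medskip
Rotation about the first axis acts on $z_i$ with weight $1$ and on $w_i$ with weight $p/2$. A nontrivial stabilizer splits off a summand supported on the inner vertices, and then $\det B=\det\tilde B=0$. Hence
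\begin{equation}\label{eq:sing}
A(0)=B(0)=\tilde B(0)=0\quad\text{on }\CM\setminus\CM^\circ .
\end{equation}

\subsection{A Partial Compactification}

Let $m_+$ be the vector of all minors of the matrix $B$, including the empty minor $1$. Define $m_-$ likewise from $\tilde B$. Let $\hM$ be the closure of $\CM$ in $\IA^k\times\IP^N\times\IP^N$ under the embedding $(A,[m_+],[m_-])$. The projection $\pi:\hM\to\IA^k$ is projective, and we write $\CR=\IC[\IA^k]=\IC[z_1,\dots,z_k]^{S_k}$.

Let $E_\pm$ be the Cartier divisors on which the two empty minors vanish, so that $\CM=\hM\setminus(E_+\cup E_-)$. Where the $z_i$ are distinct and nonzero, the fibre of $\pi$ is $(\IP^1)^k$ with coordinates $w_i$. There $E_+=\bigcup\{w_i=\infty\}$ and $E_-=\bigcup\{w_i=0\}$. Compactifications of this kind appear in the theory of Coulomb branches and zastava spaces \cite{BFN3,MYZ,Dong}.

\section{Framed BPS States}\label{sec:Results}

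\subsection{The Dirac Operator}

The shift $\CA\to\CA+\I\theta$ is a triholomorphic circle action, with $w_i\to e^{\I\theta}w_i$. Its generator ${\rm G}$ has moment map
\[
\mu=\int\tr T_1\,ds=\tr T_{1,0},\qquad {\rm G}^\flat=d^c\mu,\qquad d^c=\I(\db-\partial).
\]
For real $\eta$ let $\Dsl^\eta$ be the Dirac operator on $\CM^\circ$ coupled to the connection $d-\I\eta{\rm G}^\flat$. This is the operator $\Dsl^\CY$ of \cite{MRV} with $\eta=-\langle\alpha,\CY\rangle/\langle\alpha,\CX\rangle$, and their wall $W_n$ is $\eta=n$. A spinor of weight $e$ under the circle has electric charge $e\alpha$.

Identify spinors $\Psi$ with $(0,*)$-forms and put $\psi=e^{\eta\mu}\Psi$. Then $\Dsl^\eta$ becomes $\sqrt2(\db+\db^*)$ on forms that are square integrable against $e^{-2\eta\mu}$. Under this identification the angular momentum of a spinor exceeds the weight of the form by $k/2$, which is the weight of $(\varpi^k)^{1/2}$.

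\subsection{Statement Of Results}

\begin{theorem}\label{thm:main}
Suppose that $j\eta\notin\IZ$ for $j=1,\dots,k$. Put $n=\lfloor\eta\rfloor$ and
\[
\CL_n=\CO_{\hM}\big(nE_+-(n+1)E_-\big).
\]
\begin{enumerate}
\item[(a)] $\Dsl^\eta$ is essentially self-adjoint on $C_c^\infty(\CM^\circ)$ and Fredholm. Its kernel consists of $\su(2)_R$ singlets, hence of $(0,k)$-forms.
\item[(b)] $H^q(\hM,\CL_n)=0$ for $q\neq k$, and there is a canonical isomorphism of $\CR$-modules
\begin{equation}\label{eq:main}
\ker_{L^2}\Dsl^\eta\;\cong\;H^k(\hM,\CL_n).
\end{equation}
On the left, $\CR$ acts by multiplication followed by orthogonal projection. The isomorphism preserves electric charge, and sends angular momentum $J$ to weight $J-k/2$.
\end{enumerate}
\end{theorem}

Let $\fro_n(k,e)$ be the trace of $y^{2J}$ on the part of \eqref{eq:main} of charge $e$. For $k=0$ the moduli space is a point. Following \cite{MRV}, introduce
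\[
X_{m,e}X_{m',e'}=y^{2(em'-e'm)}X_{m+m',e+e'},\qquad \Phi(X)=\prod_{i\geq1}(1+y^{2i-1}X)^{-1},
\]
and the generating function $F_n=\sum_{k\geq0}\sum_e\fro_n(k,e)X_{k-p/2,e}$. Write $[N]=(y^N-y^{-N})/(y-y^{-1})$ and $\qb Nj=\prod_{i=1}^j[N-i+1]/[i]$ for all $N\in\IZ$.

\begin{theorem}\label{thm:WC}
One has $F_0=X_{-p/2,0}$ and, for every $n\in\IZ$,
\begin{equation}\label{eq:WC}
F_{n-1}=\Phi(X_{1,n})\,F_n\,\Phi(X_{1,n})^{-1}.
\end{equation}
Consequently, for $n\geq0$,
\begin{equation}\label{eq:fermionic}
\fro_n(k,e)=\sum_{\substack{k_1+\dots+k_n=k\\ k_1+2k_2+\dots+nk_n=e}}\ \prod_{m=1}^n\qb{pm-2\sum_{l<m}(m-l)k_l}{k_m}.
\end{equation}
\end{theorem}

Three remarks are in order.
\begin{enumerate}
\item Equation \eqref{eq:WC} is the conjectured wall-crossing formula. It is solved in terms of Chebyshev polynomials in \cite{MRV3}, so the formula of \cite[\S5.2]{MRV} gives the actual kernels for every irrational $\eta$.
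\item The space $\CM^\circ$ is incomplete for $p\geq2$. Part (a) shows that no boundary condition has to be chosen at the bubbling locus.
\item The equivariant index is locally constant wherever $\Dsl^\eta$ is Fredholm. So $\Dsl^n$ is not Fredholm if the characters on the two sides of $\eta=n$ differ. At the excluded non-integer values the two sides agree. We expect the operator to be Fredholm there, but have not proved it.
\end{enumerate}

\section{Estimates On Moduli Space}\label{sec:Estimates}

Constants implicit in $\lesssim$ depend only on $k,p,\eta$ unless stated otherwise. We write $|\cdot|$ for the Hilbert--Schmidt norm and $\|\cdot\|$ for $L^2$ norms.

\subsection{A Maximum Principle}

For an anti-Hermitian gauge parameter $u$, write $u\cdot x$ for its action on a solution $x$ and $u\cdot v$ for its linear action on a tangent vector $v$. Then
\begin{equation}\label{eq:energy}
\|u\cdot x\|^2=\int\Big(|\nabla u|^2+\sum_i|[T_i,u]|^2\Big)ds+\sum_a\Big(|u_aQ_a-Q_au_{a-1}|^2+|u_{a-1}\tilde Q_a-\tilde Q_au_a|^2\Big).
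\end{equation}
If $u$ vanishes at the poles, it follows that
\begin{equation}\label{eq:Dir}
|u(s)|\leq\sqrt{d(s)}\,\|u\cdot x\|.
\end{equation}
Put $I_0=1$. At a point of $\CM^\circ$ the flat tangent space is the orthogonal sum of $T_x\CM$ and the four spaces $\{I_\nu(u\cdot x)\}$.

\begin{lemma}\label{lem:max}
Let $S$ be either the set of inner vertices, or the region $|s|<\frac14$ together with all vertices. Suppose that $\langle u\cdot x,u'\cdot x\rangle=0$ for all $u'$ supported in $S$. Then the operator norm of $u$ on $S$ is at most its maximum on the boundary of $S$. This applies to $u$ and $\tilde u$ when $u+\I\tilde u=\varphi(\beta)$ and $\varphi$ is holomorphic near the $z_i$.
\end{lemma}

\begin{proof}
The parameter $u$ minimizes the terms of \eqref{eq:energy} involving $S$ for its boundary values. The minimizer is unique because the stabilizer is trivial. Truncate the eigenvalues of $\I u$ at plus and minus the boundary maximum. This keeps the boundary values. It increases no term of \eqref{eq:energy}, since in eigenbases each matrix entry is multiplied by a factor of modulus at most one. So $u$ equals its truncation.

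As a complex gauge parameter, $\varphi(\beta)$ annihilates $(\CA,\beta,Q,\tilde Q)$. Thus $u\cdot x=-I_1(\tilde u\cdot x)$, and the moment map equations make both sides orthogonal to $u'\cdot x$. The same holds for $\tilde u\cdot x$.
\end{proof}

The next lemma uses the second fundamental form of a hyperk\"ahler quotient, as in \cite{Bie2}.

\begin{lemma}\label{lem:Hess}
Let $\hat f$ be a gauge invariant function of the data, inducing $f$ on $\CM^\circ$. Then $\Delta f$ is the trace of $\Hess\hat f$ over $T_x\CM$. If $\hat f$ depends only on the functions $T_\nu(s)$, then on $T_x\CM$
\[
|\Hess f-\Hess\hat f|\lesssim\|\grad\hat f-\grad f\| .
\]
\end{lemma}

\begin{proof}
Write $\grad\hat f=\grad f+\sum_{i=1}^3I_i(u_i\cdot x)$. Differentiating the moment map equations twice along a horizontal geodesic with velocity $v$ gives
\[
\Hess f(v,v)=\Hess\hat f(v,v)-\sum_i\langle I_i(u_i\cdot v),v\rangle .
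\]
The last term has zero trace on each quaternionic line, since $\sum_\nu I_\nu^{-1}I_iI_\nu=0$. It is also $\lesssim\sum_i\sup|u_i|\,\|v\|^2$. If $\hat f$ depends only on the $T_\nu$, each $u_i$ satisfies the hypothesis of Lemma \ref{lem:max} on the inner vertices. With \eqref{eq:Dir} this gives $\sup|u_i|\lesssim\|u_i\cdot x\|$.
\end{proof}

In particular $\nabla\mu$ and $\Hess\mu$ are bounded.

\subsection{The Size Of A Solution}

Let $r-1$ be the largest modulus of an eigenvalue of $T_2+\I T_3$, $T_3+\I T_1$ or $T_1+\I T_2$, and put $\ell=1/(4r)$. Part (i) below is a one-dimensional form of Simpson's estimate \cite{Sim}. Part (iii) uses Donaldson's convexity argument \cite{Don}.

\begin{lemma}\label{lem:size}
\begin{enumerate}
\item[(i)] At distance at least $\delta$ from both ends of a half-interval, $\beta$ differs by $O(1/\delta)$ from a normal matrix with the same eigenvalues.
\item[(ii)] Everywhere, including the vertices, $|\beta|\lesssim\max|z_i|+1/d$ and $|T_i|\lesssim r+1/d$. Also $|Q_a|^2+|\tilde Q_a|^2\lesssim r$.
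\item[(iii)] The restriction of a solution to $d\leq\ell$, rescaled to length $\half$, lies in a fixed compact subset of $\CN$. The function $r$ is proper on $\CM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f=|\beta|^2-\sum|z_i|^2$, the squared norm of the nilpotent part of a Schur form of $\beta$. Equations \eqref{eq:Nahm} give $f''=|[\beta,\beta^*]|^2+4|[T_1,\beta]|^2$. Henrici's inequality \cite{Hen} states that $f\lesssim|[\beta,\beta^*]|$. Hence $f''\geq cf^2$. Comparison with $C\delta^2/(\delta^2-(s-s_0)^2)^2$ gives $f(s_0)\lesssim\delta^{-2}$.

(ii) The bound on $\beta$ follows from (i) for $|s|\geq\frac14$ and from Lemma \ref{lem:max} in between. It extends from $\CM^\circ$ to $\CM$ by continuity. Rotating gives the bound on $T_i$. By \eqref{eq:edges},
\[
|Q_a^*Q_a|^2+|\tilde Q_a\tilde Q_a^*|^2=4|T_{1,a-1}|^2+2|\beta_a|^2\lesssim r^2 .
\]

(iii) By (ii) and scaling it suffices to show that solutions in $\CN$ with $T_i(0)$ bounded form a precompact set. Their polynomials $A$ are bounded. Let $T'$ be the solution with the same $A$ and with $g'_-(0)=1$; it ranges over a compact set. Take $T_0=T_0'=0$ and put $\phi=g_-g_-'^{-1}$. Then $\phi\to1$ at the pole, $\beta\phi=\phi\beta'$, and $\partial_s\phi=L\phi:=T_1\phi-\phi T_1'$. Therefore
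\[
(|\phi|^2)'=2\langle L\phi,\phi\rangle,\qquad(|\phi|^2)''=4|L\phi|^2+|\beta^*\phi-\phi\beta'^*|^2 .
\]
So $\log|\phi|$ is convex. Its derivative is bounded at $s=0$, hence bounded above throughout, and so $\phi(0)$ is bounded. The same holds for $\phi^{-1}$. Now apply (F1).
\end{proof}

By (iii) and scaling we have the following, in the gauge $T_0=0$. On $d\leq\ell$,
\begin{equation}\label{eq:pole}
|T_i\mp J_i/d|\lesssim r,\qquad\big||T_i|^2-|J_i|^2/d^2\big|\lesssim r^2 .
\end{equation}
Moreover $A$, the matrices $g_\pm$ and $g_\pm^{-1}$ at $d=\ell$, and their derivatives along unit tangent vectors of $\CM^\circ$, are bounded by a power of $r$. For the derivatives, note that restricting a tangent vector to $d\leq\ell$ does not increase its norm.

\subsection{A Plurisubharmonic Function Of Linear Growth}

\begin{lemma}\label{lem:psh}
There is a continuous function $\varrho\asymp r$ on $\CM$, smooth on $\CM^\circ$, with $|\nabla\varrho|\lesssim1$. For a suitable constant $C$, the function $\tilde\varrho=\varrho-C\log\varrho$ satisfies $dd^c\tilde\varrho\gtrsim\varrho^{-2}\omega$. The vector fields $\Xi_i$ generating rotations satisfy $|\Xi_i|\lesssim r$.
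\end{lemma}

\begin{proof}
The field $\Xi_3$ is the horizontal part of the rotation of the data, combined with a gauge rotation by $J_3$ that restores the residues. Its moment map for the third K\"ahler form is
\[
K_3=\frac12\int\Big(|T_1|^2+|T_2|^2-\frac{2|J_1|^2}{d^2}\Big)ds+\frac14\sum_a\big(|Q_a|^2+|\tilde Q_a|^2\big).
\]
This is the flat formula. The gauge rotation contributes the boundary term $\tr(J_3\delta T_3)$, which vanishes by (F1). Since $\Xi_3$ rotates $I_1$ into $I_2$, we have $dd^cK_3=\omega$ \cite{HKLR}.

Cut off the gauge rotation at $d=\ell$. By \eqref{eq:pole} and Lemma \ref{lem:size}, both $2K_3$ and the squared norm of the resulting lift of $\Xi_3$ are equal to
\[
\int_{d\geq\ell}(|T_1|^2+|T_2|^2)\,ds+O(r).
\]
Thus $|\nabla K_3|^2=|\Xi_3|^2\leq2K_3+O(r)$. The same holds for the other axes.

Put $K=\half(K_2+K_3)+C_0$ and $\varrho=\sqrt K$. For large $C_0$ we have $\varrho\asymp r$, because $r-1\lesssim\sum|T_i(s)|$ at every $s$. Also $dd^cK=\omega$ and $|\nabla K|^2\leq2\varrho^2+C\varrho$. Increase $C_0$ so that $\varrho\geq2C$. The function $\chi(K)=\sqrt K-\frac C2\log K$ is then concave, and
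\[
dd^c\chi(K)\geq\big(\chi'+\chi''|\nabla K|^2\big)\omega\geq\frac{C}{4\varrho^2}\,\omega .\qedhere
\]
\end{proof}

\subsection{Growth Of The Minors}

\begin{lemma}\label{lem:growth}
Let $\tau_1\geq\dots\geq\tau_k$ be the eigenvalues of $T_{1,0}$. As $r\to\infty$ with $A$ in a compact set,
\[
\log|m_\pm|=\sum_i\max(\pm\tau_i,0)+o(r),\qquad|dm_\pm|\leq e^{o(r)}|m_\pm| .
\]
\end{lemma}

\begin{proof}
We argue along a sequence, passing to subsequences freely, in the gauge $T_0=0$. By Lemma \ref{lem:size} we may assume that $T_{1,a}/r$, $Q_a/\sqrt r$ and $\tilde Q_a/\sqrt r$ converge to limits $t_a,q_a,\tilde q_a$, while $\beta_a$ stays bounded. Then $q_a\tilde q_a=0$ and $\tilde q_aq_a=0$. By \eqref{eq:edges}, $q_a^*q_a$ and $q_aq_a^*$ are twice the positive parts of $t_{a-1}$ and $t_a$. So $q_a$ maps the positive subspace of $t_{a-1}$ isomorphically onto that of $t_a$, and $\tilde q_a$ does the same for the negative subspaces in the opposite direction. All the $t_a$ have the same spectrum.

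Since $|\partial_sT_1|\lesssim|\beta|^2\lesssim d^{-2}$, the matrix $T_1/r$ converges to $t_0$ or $t_p$ uniformly on $d\geq\delta$, for each $\delta>0$. It is bounded on $d\geq\ell$.

Let $U$ be the transport of $\partial_s-T_1$ from $-\half+\ell$ to $\half-\ell$, with $Q_p\cdots Q_1$ inserted at $0$. By \eqref{eq:B}, the $j\times j$ minors of $B$ have the size of $\Lambda^jU$ up to powers of $r$. Integrating the top eigenvalue of $\Lambda^jT_1$ gives
\begin{equation}\label{eq:upper}
\log|\Lambda^jU|\leq\tau_1+\dots+\tau_j+o(r).
\end{equation}
Duhamel's formula gives the same bound for the derivative of $\Lambda^jU$ along a unit tangent vector.

It remains to prove equality in \eqref{eq:upper} when $j$ is the number of positive eigenvalues of $t_0$. For this $j$ the top eigenvalue of $t_a$ on $\Lambda^jV_a$ is simple; let $f_a$ be a unit eigenvector. Start the transport at $s=-\half+\delta$ with $f_0$. The spectral gap is of order $r$ and the perturbation is $o(r)$. So the solution stays within an angle $o(1)$ of $f_0$ and grows at the rate $\tau_1+\dots+\tau_j+o(r)$. The map $\Lambda^j(q_p\cdots q_1)$ sends $f_0$ to a nonzero multiple of $f_p$, so the same is true on the right half up to $s=\half-\delta$. The two remaining segments change the logarithm of the norm by $O(\delta r)$. Let $\delta\to0$.

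For $m_-$, run the transport backwards and use the $\tilde q_a$.
\end{proof}

\section{The Fredholm Property}\label{sec:Fredholm}

The metric is Ricci flat and $\Hess\mu$ is bounded. The Lichnerowicz formula therefore reads
\begin{equation}\label{eq:Lich}
\|\Dsl^\eta\Psi\|^2=\|\nabla\Psi\|^2+\langle\mathsf F\Psi,\Psi\rangle,\qquad\Psi\in C_c^\infty(\CM^\circ),
\end{equation}
with $\mathsf F$ a bounded endomorphism. Since ${\rm G}$ is triholomorphic, $\mathsf F$ commutes with $\su(2)_R$.

\subsection{The Bubbling Locus}

Deducing self-adjointness from a Hardy inequality is a known method; see for instance \cite{PRS}. The point here is to find a suitable weight.

\begin{prop}\label{prop:esa}
For every $\eta$, the operator $\Dsl^\eta$ is essentially self-adjoint. Its domain embeds compactly in $L^2(\{r\leq r_1\})$ for each $r_1$.
\end{prop}

\begin{proof}
\emph{A superharmonic function.} For $u$ supported on the inner vertices put $Lu=u\cdot x$ and $L_vu=u\cdot v$. Define
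\[
\CG=(L^tL)^{-1},\qquad h=1+\tr\CG .
\]
The function $h$ is gauge invariant and blows up exactly at $\CM\setminus\CM^\circ$. For $v\in T_x\CM$ the operator $S=L^tL_v$ is symmetric, because its antisymmetric part is given by $\langle[u,u']\cdot x,v\rangle=0$. Along the line $x+tv$ we therefore have
\[
\CG'=-2\CG S\CG,\qquad\CG''=8\,\CG L_v^t(L\CG L^t)L_v\CG-2\,\CG L_v^tL_v\CG .
\]
Sum over the four vectors $I_\nu v$. The projections $I_\nu L\CG L^tI_\nu^{-1}$ are mutually orthogonal, so their sum $\mathsf E$ is a projection. The second derivatives add up to $-8\CG L_v^t(1-\mathsf E)L_v\CG\leq0$. By Lemma \ref{lem:Hess}, $\Delta h\leq0$. Also $|\tr\CG'|\leq2|L\CG||L_v\CG|\lesssim h^{3/2}\|v\|$.

So $\sigma=h^{-1/2}$ has bounded gradient. Superharmonicity of $h$ and Kato's inequality give
\begin{equation}\label{eq:Hardy}
\int|\nabla\log\sigma|^2|\Psi|^2\leq\|\nabla\Psi\|^2
\end{equation}
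for compactly supported $\Psi$.

\emph{Self-adjointness.} Let $\Psi\in L^2$ satisfy $\Dsl^\eta\Psi=\pm\I\Psi$. For Lipschitz $f$ with compact support in $\CM^\circ$,
\[
\|\Dsl^\eta(f\Psi)\|^2+\|f\Psi\|^2=\int|\nabla f|^2|\Psi|^2 .
\]
With \eqref{eq:Lich} and \eqref{eq:Hardy} this gives
\begin{equation}\label{eq:two}
\|f\Psi\|^2\leq\int|\nabla f|^2|\Psi|^2,\qquad
\int f^2|\nabla\log\sigma|^2|\Psi|^2\leq\int|\nabla f|^2|\Psi|^2+C\|f\Psi\|^2 .
\end{equation}
Both inequalities extend to $f=\min(1,\sigma/\sigma_0)$. To see this, replace $\sigma$ by $(\sigma-\sigma_1)_+$, cut off at large $\varrho$, and use dominated convergence.

For this $f$ the two integrals in the second inequality agree on $\{\sigma<\sigma_0\}$. Cancelling them gives $\int_{\sigma>\sigma_0}|\nabla\log\sigma|^2|\Psi|^2\leq C\|\Psi\|^2$. Hence $|\nabla\log\sigma|\Psi\in L^2$. The right side of the first inequality then tends to zero with $\sigma_0$, so $\Psi=0$.

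\emph{Compactness.} Put
\[
\rho_i^2=|B(z_i)|^{2/p}+|\tilde B(z_i)|^{2/p},\qquad\Upsilon=\sum_i\rho_i .
\]
Where the roots are distinct, $\CM$ is locally $(\IC^2/\IZ_p)^k$ with its flat volume form, and $\rho_i$ is the radius in the $i$th factor. So $\Upsilon$ is continuous and plurisubharmonic, and $(dd^c\Upsilon)^{2k}$ is a constant multiple of $\prod\rho_i^{-2}\,\omega^{2k}$ on that locus. The inequality between arithmetic and geometric means gives $\Delta\Upsilon\gtrsim\prod\rho_i^{-1/k}$.

On a set where $r$ is bounded, $M-\Upsilon$ is positive and superharmonic for a large constant $M$. Hence $\int\prod\rho_i^{-1/k}|\Psi|^2\leq C\|\nabla\Psi\|^2$ for $\Psi$ supported there. By \eqref{eq:sing} the weight tends to infinity at $\CM\setminus\CM^\circ$. Rellich's lemma on compact subsets of $\CM^\circ$ finishes the proof.
\end{proof}

\subsection{A Gap At Infinity}

\begin{prop}\label{prop:gap}
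Suppose that $j\eta\notin\IZ$ for $j=1,\dots,k$. There is $\varrho_0$ such that $\|\Psi\|\lesssim\|\Dsl^\eta\Psi\|$ for all $\Psi\in C_c^\infty(\CM^\circ)$ supported in $\{\varrho>\varrho_0\}$.
\end{prop}

\begin{proof}
\emph{Step 1: localization.} Let $\varsigma_1\geq\dots\geq\varsigma_k$ be the singular values of $\beta(s)$ averaged over $[\frac18,\frac38]$, and put $\varsigma_{k+1}=0$. These functions have bounded gradient. Order the roots by decreasing modulus. Then $\varsigma_j=|z_j|+O(1)$ by Lemma \ref{lem:size}(i).

Put $\Gamma_j=(\varsigma_j-\varsigma_{j+1})/\varrho$, so that $|\nabla\Gamma_j|\lesssim1/r$. There is $c>0$ such that, at every point with $r$ large, $\Gamma_j\geq3c$ for some $j$ and one of the three complex structures. Choose a corresponding partition $\sum\chi_\nu^2=1$ with $|\nabla\chi_\nu|\lesssim1/r$. Then
\[
\sum_\nu\|\Dsl^\eta(\chi_\nu\Psi)\|^2=\|\Dsl^\eta\Psi\|^2+O(\varrho_0^{-2})\|\Psi\|^2 .
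\]
By rotational symmetry we may therefore assume that $\Psi$ is supported in $\{\Gamma_j\geq2c\}$ for the complex structure $I_1$.

\emph{Step 2: an almost parallel vector field.} Work on $\CU=\{\Gamma_j>c,\ \varrho>\varrho_0/2\}$. Let $\Pi$ be the spectral projector of $\beta$ for $z_1,\dots,z_j$. These roots lie outside a circle about $0$, the others lie inside it, and all are at distance $\gtrsim r$ from it. Fix a point of $\CU$ and put $\delta=r^{-2/3}$. On $d\geq\delta$, vertices included, Lemmas \ref{lem:size}(i) and \ref{lem:max} give
\begin{equation}\label{eq:Pi}
|(\lambda-\beta)^{-1}|\lesssim r^{-1}\ \text{ on the circle},\qquad|\Pi\beta^{-1}|\lesssim r^{-1},\qquad|\Pi-\Pi^*|\lesssim r^{-1/3}.
\end{equation}

Let $\chi_\delta$ be the indicator function of $\{d\geq\delta\}$, normalized to have integral one. The function $\hat f=\int\chi_\delta\tr(\Pi\beta)ds$ induces $f=z_1+\dots+z_j$, and $|\Hess\hat f|\lesssim r^{-1}$ by \eqref{eq:Pi}. Its Hamiltonian vector $\hat\xi$ has $\delta\CA=\chi_\delta\Pi$ and no other component. The horizontal part $\xi$ of $\hat\xi$ is the Hamiltonian field of $f$ for $\varpi$. It generates the holomorphic flow
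\[
\phi_\zeta:(B,\tilde B)\mapsto(e^{\zeta\Pi}B,e^{-\zeta\Pi}\tilde B),\qquad\zeta\in\IC/2\pi\I\IZ .
\]
This flow preserves $\CM^\circ$, since it lifts to $(Q_1,\tilde Q_1)\mapsto(Q_1e^{\zeta\Pi},e^{-\zeta\Pi}\tilde Q_1)$.

We claim that $\|\hat\xi-\xi\|\lesssim r^{-1/3}$. The vector $\hat\xi$ solves the linearized complex equations, so we need only pair it with $u\cdot x$ and $I_1(u\cdot x)$. That is, we must bound $\int\chi_\delta\tr(\Pi^*\delta_u\CA)ds$, where $\delta_u\CA=\partial_su+[u,\CA]$. By \eqref{eq:Pi} we may replace $\Pi^*$ by $\Pi$. Then $\tr(\Pi\,\delta_u\CA)=\partial_s\tr(\Pi u)$. The boundary terms at $d=\delta$ are $\lesssim\sqrt\delta\,\|u\cdot x\|$ by \eqref{eq:Dir}. The jump at $s=0$ is
\[
\tr(\Pi_pu_p)-\tr(\Pi_0u_0)=\sum_a\tr\big((\Pi\beta^{-1})_{a-1}\tilde Q_a(u_aQ_a-Q_au_{a-1})\big),
\]
which is $\lesssim r^{-1/2}\|u\cdot x\|$. This proves the claim.

The vector $\hat\xi$ is obtained from $\grad{\rm Re}\,\hat f$ by a unit quaternion. Lemma \ref{lem:Hess} therefore yields
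\begin{equation}\label{eq:xi}
|\xi|\lesssim1,\qquad|\nabla\xi|+|d\mu(\xi)-j|+|d\mu(I_1\xi)|\lesssim r^{-1/3}.
\end{equation}

\emph{Step 3: a homotopy.} Pass to $\psi=e^{\eta\mu}\Psi$ and the weighted norm. Fix $M>0$. If $\varrho_0$ is large enough, the flow for $|{\rm Re}\,\zeta|\leq M+1$ keeps the support of $\psi$ inside $\CU$. By \eqref{eq:xi}, on forms with that support,
\[
\|\phi_\zeta^*\|\leq2e^{j\eta\,{\rm Re}\,\zeta}.
\]
Let $m$ be the integer with $m<j\eta<m+1$, and put
\[
\kappa(\zeta)=\frac{e^{-m\zeta}}{\pi(e^\zeta-1)} .
\]
Then $\partial_{\bar\zeta}\kappa=\delta_0$ on the cylinder, and $|\kappa|e^{j\eta\,{\rm Re}\,\zeta}$ decays exponentially at both ends. Let $\iota$ be contraction with the $(0,1)$ part of $\xi$. Cartan's formula gives $\partial_{\bar\zeta}\phi_\zeta^*\psi=\phi_\zeta^*(\db\iota+\iota\db)\psi$.

Multiply by $\chi\kappa$, where $\chi$ cuts off between $|{\rm Re}\,\zeta|=M$ and $M+1$, and integrate by parts:
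\[
\psi=\db H\psi+H\db\psi+E\psi,\qquad H=-\int\chi\kappa\,\phi_\zeta^*\iota,\qquad E=-\int\kappa\,\partial_{\bar\zeta}\chi\,\phi_\zeta^* .
\]
Here $\|H\|\lesssim1$, and $\|E\|\leq\half$ if $M$ is large. Pairing with $\psi$ gives $\|\psi\|\lesssim\|\db\psi\|+\|\db^*\psi\|$.
\end{proof}

\subsection{Proof Of Theorem \ref{thm:main}(a)}

Propositions \ref{prop:esa} and \ref{prop:gap} show that $\Dsl^\eta$ is Fredholm. Let $\mathsf C_\varepsilon$ be the complex of $(0,*)$-forms $\psi$ on $\CM^\circ$ for which $\psi$ and $\db\psi$ are square integrable against $e^{-2\eta\mu-2\varepsilon\varrho}$. By essential self-adjointness, $\Dsl^\eta$ is the Hodge--Dirac operator of $\mathsf C_0$. So
\begin{equation}\label{eq:Hodge}
\psi={\rm pr}\,\psi+\db H_0\psi+H_0\db\psi ,
\end{equation}
where ${\rm pr}$ is the projection onto the kernel and $H_0$ is the degree lowering part of the inverse of $\db+\db^*$ on its complement.

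Both operators are obtained from integrals of the resolvent over a small circle about $0$. Conjugation by $e^{\varepsilon\varrho}$ changes $\Dsl^\eta$ by a bounded operator of norm $O(|\varepsilon|)$. Hence there is $\varepsilon_0>0$ such that ${\rm pr}$ and $H_0$ are bounded in the weighted norms for $|\varepsilon|<\varepsilon_0$. Cutting off at large $\varrho$ extends \eqref{eq:Hodge} to $\mathsf C_\varepsilon$. Thus
\begin{equation}\label{eq:Agmon}
H^*(\mathsf C)=\ker_{L^2}\Dsl^\eta,\qquad\mathsf C:=\bigcup_{0<\varepsilon<\varepsilon_0}\mathsf C_\varepsilon .
\end{equation}
The complex $\mathsf C$ is an $\CR$-module, and $f\in\CR$ acts on its cohomology by ${\rm pr}\circ f$.

The singlet property now follows from Hitchin's argument \cite{Hit}. By \eqref{eq:Lich}, $\su(2)_R$ preserves the kernel. Its raising operator is $\bar\varpi\wedge$. Since $\Xi_1$ rotates $\varpi$, we have $\bar\varpi=\db\theta$, where $\theta$ is a multiple of $\iota_{\Xi_1}\bar\varpi$ and $|\theta|\lesssim r$. For harmonic $\psi$, the harmonic form $\bar\varpi\wedge\psi=\db(\theta\wedge\psi)$ is exact in $\mathsf C$, so it vanishes. A finite-dimensional representation annihilated by the raising operator is trivial. \qed

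\section{From Spinors To Sheaves}\label{sec:Sheaves}

\subsection{Functions On Moduli Space}

A regular function on $\CM$ is a symmetric Laurent polynomial in the $w_i$ with coefficients in $\IC(z_1,\dots,z_k)$. For $a,b\geq0$ let $\CF_{a,b}$ consist of those functions that involve only monomials $w^\lambda$ with $-b\leq\lambda_i\leq a$. For dominant $\lambda$ put
\[
c_\lambda=\prod_iz_i^{p\max(-\lambda_i,0)}\prod_{i<l}(z_i-z_l)^{\lambda_l-\lambda_i},
\]
and let $\CR_\lambda$ be the ring of polynomials invariant under the stabilizer of $\lambda$. The next lemma is a case of the filtration of \cite{BFN2}, which underlies the monopole formula of \cite{CHZ}. We include a direct proof.

\begin{lemma}\label{lem:filt}
The $\CR$-module $\CF_{a,b}$ is spanned by products of $a$ minors of $B$ and $b$ minors of $\tilde B$. It has a finite filtration with quotients $\CR_\lambda c_\lambda w^\lambda$, one for each $\lambda$ with $a\geq\lambda_1\geq\dots\geq\lambda_k\geq-b$.
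\end{lemma}

\begin{proof}
Let $\lambda$ be a dominant exponent of $f\in\IC[\CM]$ of maximal Euclidean length. We first show that the coefficient of $w^\lambda$ lies in $\CR_\lambda c_\lambda$. By Lagrange interpolation it has poles only on the diagonals. At the generic point of $z_i=0$, the variable $w_i$ enters the generators only through $w_i$ and $z_i^p/w_i$. This gives the required order of vanishing.

At the generic point of $z_i=z_l$, the function $f$ is a polynomial in the $w_m^{\pm1}$ and $(w_i-w_l)/(z_i-z_l)$ with regular coefficients. Consider the part of $f$ with exponents in $\lambda+\IZ(e_i-e_l)$. If it has a pole of order $N$, its leading coefficient is divisible by $(w_i-w_l)^N$. By maximality its exponents lie between $\lambda$ and the transpose of $\lambda$ in the entries $i,l$. Hence $N\leq|\lambda_i-\lambda_l|$, as required.

Conversely, diagonalize $B$ by the Vandermonde matrix and apply the Cauchy--Binet formula. The $j\times j$ minors take the form
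\[
\sum_{|S|=j}\frac{\varphi(z_S,z_{S^c})}{\prod_{i\in S,\,l\notin S}(z_i-z_l)}\prod_{i\in S}w_i ,
\]
with $\varphi$ a product of two Schur functions. These $\varphi$ span $\IC[z]^{S_j\times S_{k-j}}$ over $\CR$. For $\tilde B$, replace $w_i$ by $z_i^p/w_i$.

Now multiply such sums, using $B$ once for each nonempty set $\{i:\lambda_i\geq m\}$ and $\tilde B$ once for each nonempty set $\{i:\lambda_i\leq-m\}$, where $m\geq1$. The exponents of the product are permutations of $\lambda$ or are shorter. The coefficient of $w^\lambda$ is $\pm c_\lambda$ times the product of the $\varphi$'s, and these products span $\CR_\lambda$. Induction on the length of $\lambda$ proves both statements.
\end{proof}

It follows that $\bigoplus_{a,b}\CF_{a,b}$ is the bihomogeneous coordinate ring of $\hM$. This ring is normal, because $\CM$ is normal and the filtration is defined by two valuations, the order and minus the degree in $w_1$. So $\hM$ is normal. The quotients $\CF_{a,b}/\CF_{a-1,b}$ and $\CF_{a,b}/\CF_{a,b-1}$ have no $\CR$-torsion. So every component of $E_\pm$ dominates $\IA^k$.

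\subsection{A Fine Resolution}

We sheafify the $L^2$ complex, in the manner of \cite{Zuc,PS}. Let $\mathscr C^q$ be the sheaf on $\hM$ of $(0,q)$-forms $\psi$ on $\CM^\circ$ with the following property: near each point of $\hM$, both $\psi$ and $\db\psi$ are square integrable against $e^{-2\eta\mu-2\varepsilon\varrho}$ for some $\varepsilon\in(0,\varepsilon_0)$.

\begin{prop}\label{prop:res}
If $\varepsilon_0$ is small enough, $\mathscr C^*$ is a fine resolution of $\CL_n$.
\end{prop}

\begin{proof}
Let $s_\pm$ be local equations of $E_\pm$, so that $\log|m_\pm|=-\log|s_\pm|+O(1)$. Lemma \ref{lem:growth} gives, locally on $\hM$,
\begin{equation}\label{eq:weights}
\mu=\log|s_-/s_+|+o(r),\qquad\varrho\leq-C_1\log|s_+s_-|+O(1).
\end{equation}
The constant $C_1$ is independent of the point, because $r\lesssim1+\sum_i|T_{i,0}|$. The same lemma shows that smooth functions on $\IA^k\times\IP^N\times\IP^N$ have gradient $e^{o(r)}$. They therefore act on $\mathscr C^*$, which is fine.

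\emph{Exactness in degree $q\geq1$.} We use Demailly's theorem \cite{Dem}. Let $W$ be a Stein manifold with any K\"ahler form $\omega$, and let $dd^c\varphi\geq c\,\omega$ for a positive function $c$. Then every $\db$-closed $(\dim W,q)$-form $f$ is $\db g$, with
\[
\int|g|^2e^{-\varphi}\leq C\int c^{-1}|f|^2e^{-\varphi},
\]
provided the right side is finite. Multiplication by the parallel form $\varpi^k$ converts this into a statement about $(0,q)$-forms.

Let $W$ be a small Stein neighbourhood in $\hM$ with the zero set of $s_+s_-A(0)$ removed. It lies in $\CM^\circ$ by \eqref{eq:sing}. Given a closed form with exponent $\varepsilon$, choose $\varepsilon<\varepsilon'<\varepsilon_0$ and put
\[
\varphi=2\eta\log|s_-/s_+|+2\varepsilon'\tilde\varrho .
\]
By Lemma \ref{lem:psh} we may take $c\gtrsim\varepsilon'\varrho^{-2}$. By \eqref{eq:weights}, $\varphi=2\eta\mu+2\varepsilon'\varrho+o(r)$. So the right side is finite, and the solution is square integrable for every exponent larger than $\varepsilon'$. A $\db$-equation between locally $L^2$ forms extends across analytic subsets \cite{Dem}, so the equation holds on $\CM^\circ$.

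\emph{Degree zero.} Choose $C_1\varepsilon_0<{\rm dist}(\eta,\IZ)$, and let $f$ be a holomorphic section of $\mathscr C^0$. At a generic point of a component of $E_+$, we may take $s_+=1/w_1$, and the volume form is $|ds_+/s_+|^2$ times a smooth positive density. Expand $f$ in a Laurent series. By \eqref{eq:weights}, only powers $w_1^m$ with $m\leq\eta+C_1\varepsilon$ can occur, so $m\leq n$. At $E_-$, likewise, $m\geq n+1$. Thus $s_+^ns_-^{-n-1}f$ is holomorphic outside codimension two. By normality $f$ is a section of $\CL_n$.

Conversely, a section of $\CL_n$ satisfies $|f|e^{-\eta\mu}\leq e^{o(r)}$, by \eqref{eq:weights} and $n<\eta<n+1$. On $\{r\leq r_1\}$, over a compact subset of $\IA^k$, both $|w_i|$ and $|z_i^p/w_i|$ are at most $e^{Cr_1}$. By (F2) this set has volume $O(r_1^k)$. So $f$ is a section of $\mathscr C^0$.
\end{proof}

\subsection{Proof Of Theorem \ref{thm:main}(b)}

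The complex $\mathsf C'=\Gamma(\hM,\mathscr C^*)$ computes the analytic cohomology of $\CL_n$. It contains $\mathsf C$, and differs from it only in having no growth condition as $A\to\infty$. We show that the inclusion is a quasi-isomorphism.

Fix $A^0\in\IA^k$, and let $f_1,\dots,f_k\in\CR$ be coordinates centred there. Form the Koszul complexes $\Kos(\mathsf C)$ and $\Kos(\mathsf C')$, with odd generators $\theta_j$ and differential $\mathsf d=\db+\sum f_j\,\partial/\partial\theta_j$. Put
\[
\nu_0=\sum_j\bar f_j\theta_j,\qquad\nu=\nu_0/\mathsf d\nu_0 .
\]
Away from $A^0$ we have $\mathsf d\nu=1$. Let $\chi\in C_c^\infty(\IA^k)$ equal $1$ near $A^0$. The element $1-\mathsf d((1-\chi)\nu)$ is closed and has compact support in $\IA^k$. Multiplication by it maps $\Kos(\mathsf C')$ into $\Kos(\mathsf C)$. It is homotopic to the identity on both complexes, because $(1-\chi)\nu$ and its derivative grow at most like a power of $r$. Hence
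\begin{equation}\label{eq:Kos}
\Kos(\mathsf C)\to\Kos(\mathsf C')\quad\text{is a quasi-isomorphism for every }A^0 .
\end{equation}

By \eqref{eq:Agmon}, $H^*(\mathsf C)$ is a finite-dimensional graded $\CR$-module. It is therefore supported at the origin, and $\Kos(\mathsf C)$ is acyclic for $A^0\neq0$. On the other hand $\Kos(\mathsf C')$ computes the derived fibre at $A^0$ of $R\pi_*\CL_n$, which has coherent cohomology sheaves. By Nakayama's lemma these sheaves are supported at the origin. So $H^*(\mathsf C')$ is finite dimensional, and by GAGA it equals the algebraic cohomology $H^*(\hM,\CL_n)$.

The cone of $\mathsf C\to\mathsf C'$ now has finite-dimensional cohomology supported at the origin. Its Koszul complex at the origin is acyclic by \eqref{eq:Kos}. By Nakayama's lemma again, the cone is acyclic. The inclusion is $\CR$-linear and commutes with both circle actions. Together with part (a), this proves (b). \qed

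\section{Wall-Crossing}\label{sec:WC}

We now prove Theorem \ref{thm:WC}. For $a,b\in\IZ$, let $Z_k(a,b;t)$ be the equivariant Euler characteristic of $\CO(aE_++bE_-)$ on $\hM$. Here $t$ records electric charge and $q$ records rotation weight. Write $(q)_j=\prod_{i=1}^j(1-q^i)$.

For large $a$ and $b$, Serre's theorem shows that the higher cohomology vanishes and that $H^0=\CF_{a,b}$. Lemma \ref{lem:filt} then gives
\begin{equation}\label{eq:monopole}
Z_k(a,b;t)=\sum_{a\geq\lambda_1\geq\dots\geq\lambda_k\geq-b}\frac{t^{\sum\lambda_i}\,q^{\frac p2\sum|\lambda_i|-\sum_{i<l}(\lambda_i-\lambda_l)}}{\prod_m(q)_{k_m}},
\end{equation}
where $k_m$ is the number of entries of $\lambda$ equal to $m$. Separating the $j$ entries equal to $a$, or to $-b$, we obtain
\begin{equation}\label{eq:rec}
\begin{aligned}
Z_k(a,b;t)&=\sum_j\frac{(t\,q^{p/2-k+j})^{ja}}{(q)_j}\,Z_{k-j}(a-1,b;tq^j)\\
&=\sum_j\frac{(t^{-1}q^{p/2-k+j})^{jb}}{(q)_j}\,Z_{k-j}(a,b-1;tq^{-j}).
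\end{aligned}
\end{equation}

These identities hold for all $a,b\in\IZ$. Indeed, the Koszul complexes of the two factors $\IP^N$ show that $Z_k$ satisfies linear recurrences in $a$ and in $b$, valid for all integers, whose characteristic roots are monomials in $t$ and $q$. The same is then true of each term of \eqref{eq:rec}. A sequence satisfying such recurrences vanishes identically if it vanishes for large $a$ and $b$. The right side of \eqref{eq:monopole} obeys \eqref{eq:rec} all the way down to $a=b=0$, so we also get $Z_k(0,0;t)=1/(q)_k$.

The coefficients of $Z_k$ are rational in $q^{1/2}$. Put $q^{1/2}=y^{-1}$, and let $\mathsf Z_{a,b}$ be obtained from $\sum_k(-q^{1/2})^kZ_k(a,b;t)$ by replacing $t^e$ in the $k$th term by $X_{k-p/2,e}$. Euler's identity gives $\sum_j(-q^{1/2}X)^j/(q)_j=\Phi(X)^{-1}$, as series in $X$ with coefficients rational in $y$. So \eqref{eq:rec} and the initial value become
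\begin{equation}\label{eq:rec2}
\mathsf Z_{a,b}=\Phi(X_{1,a})^{-1}\mathsf Z_{a-1,b}=\mathsf Z_{a,b-1}\Phi(X_{1,-b})^{-1},\qquad\mathsf Z_{0,0}=X_{-p/2,0}\Phi(X_{1,0})^{-1}.
\end{equation}

By Theorem \ref{thm:main}, $F_n=\mathsf Z_{n,-n-1}$. The sign $(-1)^k$ accounts for the degree, the factor $q^{k/2}$ for the shift in angular momentum, and spin characters are invariant under $y\to y^{-1}$. Taking $(a,b)=(0,0)$ in \eqref{eq:rec2} gives $F_0=X_{-p/2,0}$. Taking $(a,b)=(n,-n)$ gives
\[
\Phi(X_{1,n})^{-1}F_{n-1}=F_n\Phi(X_{1,n})^{-1},
\]
which is \eqref{eq:WC}. Finally, the $q$-binomial theorem gives
\[
\Phi(X_{1,n})^{-1}X_{m,e}\,\Phi(X_{1,n})=\sum_{j\geq0}\qb{2(e-nm)}{j}X_{m+j,e+jn}.
\]
Iterating this from $F_0$ yields \eqref{eq:fermionic}. \qed

\section{Two Examples}\label{sec:Examples}

\subsection{Example 1: One Monopole}

For $k=1$ the moduli space is the surface $B\tilde B=z^p$, and $\hM$ is a toric surface. For $n\geq0$ the monomials contributing to $H^1(\hM,\CL_n)$ are $w^ez^m$ with $1\leq e\leq n$ and $-pe\leq m\leq-1$. Hence
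\[
\ker_{L^2}\Dsl^\eta\cong\bigoplus_{e=1}^n\IC[z]/(z^{pe}).
\]
The summand of charge $e$ has spin $\half(pe-1)$. This agrees with the explicit solutions in \cite{MRV3}.

\subsection{Example 2: Two Monopoles}

For $k=2$ and $n\geq0$, equation \eqref{eq:fermionic} reads
\[
\sum_e\fro_n(2,e)\,t^e=\sum_{m=1}^n\qb{pm}{2}t^{2m}+\sum_{1\leq l<m\leq n}[pl]\,[pm-2(m-l)]\,t^{l+m}.
\]
The first sum comes from two identical dyons, and is not visible in the primitive wall-crossing formula.

Take $p=1$, so that $\CM$ is a smooth eight-manifold. At generic points the kernel is zero for $0<\eta<2$. For $2<\eta<3$ it is a single state of spin $0$ and charge $e=4$. For $3<\eta<4$ that state is gone, cancelled by the term $(l,m)=(1,3)$. The kernel then consists of a doublet with $e=5$ and a triplet with $e=6$.

\end{document}
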